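\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\emov}{\epsilon_{\mathrm{mov}}}

\title[Weak boundedness via the Frobenius trace]{A short proof of weak boundedness for Fano varieties with large Seshadri constants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
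Let $X$ be a Fano variety of dimension $n$, with arbitrary singularities, in any characteristic $p>0$. We show that $\vol(-K_X)\le(2+2(n-1)/\epsilon)^n$ whenever $\epsilon(-K_X,x)>n-1+\epsilon$ at a smooth point $x$, by looking at one Taylor coefficient of a pluri-anticanonical section. For $n=3$ and $p>5$ this reproves a theorem of Zhuang without the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of Zhuang's theorem \cite{Zh17,Zh22} on the volumes of Fano threefolds with large Seshadri constants in positive characteristic. We begin with the invariant in question, which is due to Demailly \cite{Dem}.

\begin{defn}
Let $x$ be a smooth point of a normal projective variety $X$, and let $\sigma:Y\to X$ be the blow-up of $x$, with exceptional divisor $E$. For an ample $\bQ$-Cartier divisor $L$, the \emph{Seshadri constant} $\epsilon(L,x)$ is the supremum of the numbers $\lambda>0$ for which $\sigma^*L-\lambda E$ is nef.
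\end{defn}

A normal projective variety $X$ is \emph{Fano} if $-K_X$ is an ample $\bQ$-Cartier divisor; nothing more is assumed about its singularities. A set of Fano varieties is \emph{weakly bounded} if their anticanonical volumes have a common upper bound. Over the complex numbers, the work of Bauer--Szemberg, Liu--Zhuang and Zhuang gives the following.

\begin{thm}\cite{BS,LZ,Zh18}\label{thm:char0}
Consider complex Fano varieties $X$ of dimension $n$ with a smooth point $x$, and fix $\epsilon>0$.
\begin{enumerate}
\item The only one with $\epsilon(-K_X,x)>n$ is $\bP^n$.
\item Those with $\epsilon(-K_X,x)>n-1+\epsilon$ form a weakly bounded set.
\end{enumerate}
\end{thm}

From now on the ground field $k$ is algebraically closed of characteristic $p>0$. Following a partial result of Murayama \cite{Mur}, Zhuang \cite{Zh22} extended (1) to this setting. He obtained (2) for $n=3$ and $p>5$ in \cite[Theorem 1.3]{Zh17}, a result later published as part of \cite{Zh22}. We know of no other proof of it. More recent boundedness theorems in positive characteristic, such as \cite{Sato,Jiang,Luo}, place conditions on the singularities. The argument below needs no restriction on $n$ or $p$, and its bound is explicit.

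\begin{thm}\label{thm:fano}
Let $\epsilon>0$, and let $X$ be a Fano variety of dimension $n$ over $k$ with a smooth point $x$ at which $\epsilon(-K_X,x)>n-1+\epsilon$. Then
\begin{equation}\label{eq:main}
\vol(-K_X)\le\left(2+\frac{2(n-1)}{\epsilon}\right)^n.
\end{equation}
In particular, a Fano threefold with $\epsilon(-K_X,x)>2+\epsilon$ has volume at most $(2+4/\epsilon)^3$.
\end{thm}

Zhuang derives his theorem from a stronger one \cite[Theorem 1.5]{Zh17}, in which $X$ need not be Fano and the moving Seshadri constant $\emov$ (Definition \ref{defn:moving}) is used. We prove this form too. Here $K_X$ need not be $\bQ$-Cartier.

\begin{thm}\label{thm:moving}
Let $\epsilon>0$. The bound \eqref{eq:main} holds for every normal proper variety $X$ of dimension $n$ over $k$ with a smooth point $x$ at which $\emov(-K_X,x)>n-1+\epsilon$.
\end{thm}

The proof in \cite{Zh17,Zh22} runs the threefold minimal model program to reach a Mori fiber space. When the base has positive dimension, it uses the cone theorem and $F$-adjunction. When the base is a point, it uses test ideals to cut out isolated centers of $F$-purity. Each case needs its own substitute for the Koll\'ar--Shokurov connectedness theorem, and both need the characterization of projective space by Seshadri constants.

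We use none of these tools, and work on $X$ itself, in local coordinates $t_1,\dots,t_n$ at the given point. Let $q=p^e$. The Frobenius trace of a section of $-(q-1)K_X$ is a global function, so it is constant. Its linear terms therefore vanish, which says that the monomials $t_i^q(t_1\cdots t_n)^{q-1}$ never occur in such a section. If the volume is large, however, a section of multiplicity just under $2q$ at $x$ costs only a small fraction of $-(q-1)K_X$. Each of its lowest monomials divides a forbidden monomial, with a quotient of degree about $(n-1)q$. The hypothesis on the Seshadri constant provides a second section that begins with this quotient, and the product of the two gives a contradiction.

The ingredients have precedents. Reading the constant trace from the Taylor expansion at one point is the idea behind the splitting criterion of Mehta and Ramanathan \cite{MR} (see \cite[\S1.3]{BK}), which concerns the monomial $(t_1\cdots t_n)^{p-1}$. Musta\c{t}\u{a} and Schwede \cite{MS} combined the trace with separation of jets in place of a vanishing theorem, as did Murayama \cite{Mur}. Adding a small multiple of a very singular divisor to a moving divisor of multiplicity about $n-1$ is the idea of Zhuang's proof in characteristic zero \cite[\S4]{Zh18}, which then appeals to connectedness. Our contribution is to aim at the monomials $t_i^q(t_1\cdots t_n)^{q-1}$, which removes the need for a second point and for any connectedness statement.

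Section \ref{sec:prelim} records standard facts about the trace map and about jets. Section \ref{sec:bdd} proves an inequality between jets and multiplicities and deduces both theorems from it.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $X$ is a normal proper variety of dimension $n\ge1$ over $k$, with smooth locus $U$, and $x\in U$ is a closed point. For $m\ge0$ put
\[
R_m=H^0(X,\cO_X(-mK_X))=H^0(U,\omega_U^{-m}).
\]
The two spaces agree because $X$ is normal. In particular $H^0(U,\cO_U)=R_0=k$. The volume is $\vol(-K_X)=\limsup_m n!\dim R_m/m^n$, and it equals $((-K_X)^n)$ if $X$ is Fano.

Fix local coordinates $t_1,\dots,t_n$ at $x$ and let $dt=dt_1\wedge\dots\wedge dt_n$. For $w\in\bZ_{\ge0}^n$ write $t^w=\prod t_i^{w_i}$ and $|w|=\sum w_i$, and let $\mathbf 1=(1,\dots,1)$. The local generator $(dt)^{-m}$ of $\omega_U^{-m}$ gives an injection $R_m\hookrightarrow k[[t_1,\dots,t_n]]$, compatible with products, and we identify a section with its image. The \emph{leading form} of a nonzero section $f$ is its nonzero homogeneous part of lowest degree, and this degree is $\mult_x f$. The leading form of a product is the product of the leading forms.

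\subsection{The trace map}

Let $F$ be the absolute Frobenius of $U$. We use one classical fact \cite[\S1.3, Lemma 1.3.6]{BK}: on the smooth variety $U$ there is an $\cO_U$-linear map $\Tr:F_*\omega_U\to\omega_U$, the trace map or Cartier operator, which in any local coordinates is given by
\[
\Tr\Big(\sum_w c_wt^w\,dt\Big)=\sum_w c_{pw+(p-1)\mathbf 1}^{1/p}\,t^w\,dt.
\]

\begin{lem}\label{lem:trace}
Let $q=p^e$ with $e\ge1$, and let $1\le i\le n$. The monomial $t_i^q(t_1\cdots t_n)^{q-1}$ has coefficient zero in every element of $R_{q-1}$.
\end{lem}

\begin{proof}
Iterating $\Tr$ $e$ times and tensoring with $\omega_U^{-1}$ gives, by the projection formula, a map $F^e_*(\omega_U^{1-q})\to\cO_U$. On global sections it is
\[
R_{q-1}\to R_0,\qquad \sum_w c_wt^w\mapsto\sum_w c_{qw+(q-1)\mathbf 1}^{1/q}\,t^w.
\]
Since $R_0=k$, the coefficient of $t_i$ on the right is zero.
\end{proof}

\subsection{Moving Seshadri constants}

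\begin{defn}\label{defn:moving}
We say that $R_m$ \emph{generates $s$-jets} at $x$ if the map $R_m\to\cO_{X,x}/\fm_x^{s+1}$ is onto. Let $s(m)\ge-1$ be the largest such $s$. As in \cite[\S2.3]{Zh17}, the \emph{moving Seshadri constant} is
\[
\emov(-K_X,x)=\limsup_m\frac{s(m)}{m},
\]
where $m$ runs through sufficiently divisible positive integers.
\end{defn}

Filtering $\cO_{X,x}/\fm_x^{s+1}$ by the powers of $\fm_x$, we see that $R_m$ generates $s$-jets if and only if every monomial of degree at most $s$ is the leading form of an element of $R_m$.

Part (2) of the next lemma is a form of Kodaira's lemma. It serves only to adjust the degree of a section, since $m$ need not divide $q-1$.

\begin{lem}\label{lem:jets}
Suppose that $R_m$ generates $s$-jets at $x$, where $m,s\ge1$.
\begin{enumerate}
\item $R_{bm}$ generates $bs$-jets at $x$ for every $b\ge1$.
\item Every residue class modulo $m$ contains an integer $c\ge0$ with $R_c\ne0$.
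\end{enumerate}
\end{lem}

\begin{proof}
(1) A monomial of degree at most $bs$ is a product of $b$ monomials of degree at most $s$. Multiply sections having these as leading forms.

(2) Take $g_0,\dots,g_n\in R_m$ with leading forms $1,t_1,\dots,t_n$. If $P\ne0$ is a homogeneous polynomial, then $P(g_0,\dots,g_n)\in R_{m\deg P}$ has the same leading form as $P(1,t_1,\dots,t_n)$, so it is nonzero. A prime divisor $D\subset U$ has dimension $n-1$, so the $n+1$ sections $g_i|_D$ satisfy a nontrivial homogeneous relation. Thus some nonzero section of degree divisible by $m$ vanishes along $D$. For any $j\ge0$, a product of such sections clears the poles on $U$ of the rational section $(dt)^{-j}$ of $\omega_U^{-j}$. The result is a nonzero element of some $R_c$ with $c\equiv j\pmod m$.
\end{proof}

We also need the easy half of Demailly's description of Seshadri constants by jets \cite[Theorem 6.4]{Dem}, whose usual proof works in any characteristic.

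\begin{lem}\label{lem:ample}
If $X$ is Fano, then $\emov(-K_X,x)\ge\epsilon(-K_X,x)$.
\end{lem}

\begin{proof}
Let $0<\lambda<\epsilon(-K_X,x)$ be rational, so that $A=\sigma^*(-K_X)-\lambda E$ is ample on the blow-up $Y$. For $m$ large and divisible we have $\sigma_*\cO_Y(mA)=\fm_x^{m\lambda}\otimes\cO_X(-mK_X)$. The $H^1$ of this sheaf injects into $H^1(Y,\cO_Y(mA))$, which is zero by Serre vanishing. Hence $s(m)\ge m\lambda-1$.
\end{proof}

\section{Weak boundedness}\label{sec:bdd}

The following inequality shows that a pluri-anticanonical system which generates enough jets at $x$ has no very singular member there.

\begin{prop}\label{prop:key}
Let $m,s,\mu$ be positive integers. Suppose that $R_m$ generates $s$-jets at $x$ and contains a nonzero section $f$ with $\mult_xf=\mu$. Then
\[
\frac{n-1}{s}+\frac{2}{\mu}\ge\frac1m.
\]
\end{prop}

\begin{proof}
Suppose not, so that
\begin{equation}\label{eq:contra}
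s\left(\frac1m-\frac2\mu\right)>n-1.
\end{equation}
Some residue class modulo $m$ contains infinitely many powers of $p$; let $q$ tend to infinity through these. By Lemma \ref{lem:jets}(2) there is a nonzero $h\in R_c$, independent of $q$, with $c\equiv q-1\pmod m$. Let $a$ be the largest integer with $\mult_x h+a\mu\le2q-1$, and define the integer $b$ by $c+am+bm=q-1$. Then
\[
a=\frac{2q}{\mu}+O(1),\qquad b=\left(\frac1m-\frac2\mu\right)q+O(1).
\]
In particular $a$ and $b$ are positive for large $q$.

Choose any monomial $t^v$ that occurs in the leading form of $hf^a$. By the choice of $a$,
\[
2q-\mu\le|v|\le2q-1.
\]
Every entry of $v$ is therefore at most $2q-1$, and at most one entry exceeds $q-1$. So for some $i$ the monomial $t^v$ divides
\[
t^u:=t_i^q(t_1\cdots t_n)^{q-1}.
\]
The quotient $t^{u-v}$ has degree $(n+1)q-n-|v|=(n-1)q+O(1)$. By \eqref{eq:contra} this is at most $bs$ for large $q$. Lemma \ref{lem:jets}(1) then gives $g\in R_{bm}$ with leading form $t^{u-v}$.

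The section $hf^ag$ lies in $R_{q-1}$. Its leading form is $t^{u-v}$ times that of $hf^a$, and so contains $t^u$ with nonzero coefficient. This contradicts Lemma \ref{lem:trace}.
\end{proof}

The inequality is sharp, as the varieties of \cite[Example 1.3]{Zh18} show.

\begin{expl}
Let $X=\bP(1,1,d,\dots,d)$ have dimension $n\ge2$, let $x=[1:0:\dots:0]$, and put $\ell=2+(n-1)d$. In the standard affine coordinates, $R_d$ is spanned by the $t^w$ with $w_1+d(w_2+\dots+w_n)\le d\ell$. We may thus take $(m,s,\mu)=(d,\ell,d\ell)$, which gives equality in Proposition \ref{prop:key}. Here $\epsilon(-K_X,x)=n-1+2/d$, while $\vol(-K_X)=\ell^n/d^{n-1}$ is unbounded as $d\to\infty$. So the hypothesis $\epsilon>0$ in the theorems is needed.
\end{expl}

It remains to count sections.

\begin{proof}[Proof of Theorem \ref{thm:moving}]
Put $N=2(n-1+\epsilon)/\epsilon$. By hypothesis there are positive integers $r$ and $s>(n-1+\epsilon)r$ such that $R_r$ generates $s$-jets at $x$. Let $m\ge1$, and let $f\in R_m$ be a nonzero section with $\mu=\mult_xf>0$. The space $R_{rm}$ generates $sm$-jets by Lemma \ref{lem:jets}(1), and it contains $f^r$, which has multiplicity $r\mu$. Applying Proposition \ref{prop:key} to $R_{rm}$ and multiplying by $rm$, we get
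\[
\frac{2m}{\mu}\ge1-\frac{(n-1)r}{s}\ge\frac{\epsilon}{n-1+\epsilon},
\]
that is, $\mu\le Nm$. Hence $R_m$ injects into $\cO_{X,x}/\fm_x^{\lfloor Nm\rfloor+1}$, and
\[
\dim R_m\le\binom{\lfloor Nm\rfloor+n}{n}=\frac{N^nm^n}{n!}+O(m^{n-1}).
\]
Therefore $\vol(-K_X)\le N^n$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Combine Lemma \ref{lem:ample} with Theorem \ref{thm:moving}.
\end{proof}

\end{document}
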